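\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathcal U}
\newcommand{\ws}{{\textstyle\sum^*}}

\title{Rational Functions with Few Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with rational functions of degree $d$ over a finite field of odd order $q$. We show that a function with at most $4q/(3d)-C$ values on the projective line, where $C$ is an absolute constant, is a Galois cover composed with a quotient of two explicit polynomials with values in a subfield. For $d\le q/C$ these compositions are exactly the functions that send all but $d$ points into a set of at most $q/d+2$ values. This carries the structure theory of minimal value set polynomials over to rational functions.
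\end{abstract}

\section{Introduction}

A rational function $h\in\F_q(x)$ of degree $d$ takes no value more than $d$ times. Hence its value set $V_h=h(\PP(\F_q))$ has at least $(q+1)/d$ elements. Which functions come close to this bound?

For polynomials the question goes back to Carlitz, Lewis, Mills \& Straus (1961) and Mills (1964). Gomez-Calderon \& Madden (1988) listed the polynomials with fewer than twice the minimal number of values for $d<q^{1/4}$. Borges \& Concei\c{c}\~ao (2013) found the minimal value set polynomials whose value set is a subfield, and Borges \& Reis (2026) completed the classification of minimal value set polynomials.

Rational functions were studied by Bartoli, Borges \& Quoos (2021). They showed that $\#V_h\le\lceil (q+1)/d\rceil+1$ if $\F_q(x)\mid\F_q(h)$ is Galois, and they proved a converse under additional hypotheses. In general the converse is false, because of functions with values in a subfield. We prove that, for odd $q$ and all degrees up to a constant times $q$, subfields are the only further source of small value sets. The value set need not be minimal, and a positive proportion of the points may be ignored.

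Section~\ref{sec:values} introduces the functions that occur and states the classification (Theorem~\ref{thm:main}). In Section~\ref{sec:cover} we compare $x$ with the other roots of $h(Y)=h(x)$ and obtain $h=A(P)$, with $A$ Galois and $P$ an algebraic function. In Section~\ref{sec:mono} the ramification of $P$ is used to replace $P$ by a rational function. Section~\ref{sec:end} finishes the proof.

\section{Value sets}\label{sec:values}

Let $p$ be an odd prime, $q$ a power of $p$, and $k$ an algebraic closure of $\F_p$. We call $A\in k(w)$ \emph{Galois with group $G$} if $k(w)\mid k(A)$ is Galois with group $G\subseteq\PGL(k)$. By the Hurwitz formula such an $A$ has at most three branch points. Constants implied by $\ll$ and $O$ are absolute.

\subsection{Subfield pencils}

\begin{definition}
Let $r$ be a power of $p$. An integer $g\ge0$ is \emph{good} if all its digits in base $r$ are $0$ or $1$, and \emph{bad} otherwise. For $\F_r\subseteq\F_q$ let $W(q,r)$ consist of the $n\in\F_q[x]$ with $n(\F_q)\subseteq\F_r$ whose exponents are good and less than $q$. Their degree is at most $Q=(q-1)/(r-1)$.

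A \emph{subfield pencil} over $\F_r$ is a nonconstant quotient $P=n_1/n_2$ of elements of $W(q,r)$. Its \emph{base points} are the common zeros in $\PP(\F_q)$ of $n_1$ and $n_2$, regarded as binary forms of degree $Q$.
\end{definition}

The space $W(q,r)$ is that of Borges \& Concei\c{c}\~ao (2013). It is spanned by the traces $\Tr_{\F_q/\F_r}(cx^g)$ with $g<q$ good, reduced modulo $x^q-x$. The pencils over $\F_q$ itself are the elements of $\PGL(\F_q)$.

\begin{lemma}\label{lem:pencil}
Let $P=n_1/n_2$ be a subfield pencil over $\F_r$.
\begin{enumerate}
\item Each $n\in W(q,r)$ satisfies $n=a^rx+b^r$ and $n^r=a^rx^q+b^r$ for some polynomials $a$, $b$.
\item If $\tilde P\in\F_r(x)$ is a subfield pencil over $\F_{r_0}\subseteq \F_r$, then so is $\tilde P\circ P\in\F_q(x)$.
\item There are at most $2Q/r$ base points, $P$ maps all other points of $\PP(\F_q)$ to $\PP(\F_r)$, and $Q(1-2/r)\le\deg P\le Q$.
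\end{enumerate}
\end{lemma}
\begin{proof}
The first equation in (i) holds since the exponents are good. The second follows by comparing coefficients in $n^r\equiv n \bmod x^q-x$. In particular the coefficient of $x^Q$ lies in $\F_r$, so the form $n$ maps $\F_q^2$ to $\F_r$.

For a form $m\in W(r,r_0)$, the polynomial $m(n_1,n_2)$ therefore has values in $\F_{r_0}$. Its exponents are less than $q$ and have digits $0$ and $1$ in base $r_0$. This gives (ii).

For (iii) we may assume, by (ii), that $\infty$ is not a base point. From (i) we get $n^r=n+(x^q-x)n'$ and hence
\begin{equation}\label{eq:delta}
n_1^rn_2-n_1n_2^r=(x^q-x)\Delta,\qquad \Delta=n_1'n_2-n_1n_2'.
\end{equation}
Thus $\Delta\ne0$, and a common zero of multiplicity $\alpha\ge1$ is a zero of $\Delta$ of order at least $(r+1)\alpha-1\ge r\alpha$. So $\gcd(n_1,n_2)$ has degree at most $2Q/r$.
\end{proof}

\begin{example}
For $q=r^3$ the polynomial $x^{1+r}+x^{r+r^2}+x^{r^2+1}$ lies in $W(q,r)$. It has $(r+1)/2$ finite branch points, so it is not Galois for $r\ge7$. For $q=r^2$ and $\lambda\in\F_q\setminus\F_r$, the pencil $\Tr(x)/\Tr(\lambda x)$ takes the value $1/\lambda$ at the base point $0$. Hence values at base points can leave the subfield.
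\end{example}

\subsection{The classification}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $q$ be odd and let $h\in\F_q(x)$ have degree $d$ with $1\le d\le q/C$. Then the following are equivalent.
\begin{enumerate}
\item For some $S\subseteq\PP(\F_q)$, more than $q/3+d\,\#S/2+3d$ points of $\PP(\F_q)$ are mapped into $S$.
\item $h=A\circ P$, where $P$ is a subfield pencil over some $\F_r\subseteq\F_q$ and $A\in\F_q(w)$ is Galois with group contained in $\PGL(\F_r)$.
\item For some $S\subseteq\PP(\F_q)$ with $\#S\le q/d+2$, all but at most $d$ points of $\PP(\F_q)$ are mapped into $S$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:values}
Let $q$ be odd and $\#V_h\le 4q/(3d)-C$. Then $h=A\circ P$ as in (ii). The set $V_h$ consists of $A(\PP(\F_r))$, with at most two elements omitted, and of the values of $h$ at the base points. If $q$ is prime, then $h$ is Galois.
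\end{corollary}
\begin{proof}
Since $\#V_h\ge q/d$, we have $d\le q/(3C)$. We may assume $C\ge6$, and then (i) holds for $S=V_h$. By Lemma~\ref{lem:pencil}, $P$ takes at least $(q+1-2Q/r)/Q>r-2$ values in $\PP(\F_r)$. If $q$ is prime, then $r=q$ and $\deg P=1$.
\end{proof}

The corollary applies in particular to every function with a minimal value set, as soon as this set exceeds an absolute bound.

Two implications of the theorem are easy. Clearly (iii) implies (i) if $C\ge36$. Assume (ii), and put $j=\deg A$ and $S=A(\PP(\F_r))$. Then $A^{-1}(S)=\PP(\F_r)$, so the Hurwitz formula gives $j\,\#S-(r+1)\le2j-2$. With $d\le jQ$ this yields $\#S\le q/d+2$. The bound $d\le q/C$ excludes $r=3$, and hence the number of base points is at most $2Q/r\le\deg P\le d$. This proves (iii). The rest of the paper shows that (i) implies (ii).

\subsection{Heights}

Let $K=k(x)$ and let $K^s$ be a separable closure. We write $D^a$ for the Hasse derivatives with respect to $x$, so that $\sum_a D^a\varphi\cdot t^a$ is the Taylor expansion of $\varphi\in K^s$. For a matrix or a rational function, a superscript $(r)$ means that the coefficients are raised to the $r$-th power. We use Lang's theorem in the form that every element of $\PGL(k)$ equals $\alpha^{-1}\alpha^{(r)}$ for some $\alpha$ (Lang 1956).

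At a place of a finite separable extension $L\mid K$, we let $\ord$ extend the order function of $K$. The symbol $\ws$ denotes a sum over places, each weighted by its ramification index divided by $[L:K]$. Thus $\ws\ord\varphi=0$ for $\varphi\neq0$. The height of a projective point is $\Ht(\varphi_0:\dots:\varphi_m)=-\ws\min_a\ord\varphi_a$, and $\Ht\varphi=\Ht(1:\varphi)$. The height of a M\"obius transformation is that of its matrix. Let $\gamma(L)$ be the degree of the different of $L\mid K$ divided by $[L:K]$. We need the following standard facts (see Stichtenoth 1993; the first part of (H2) is Riemann's inequality).
\begin{itemize}
\item[(H1)] $\Ht R(\varphi)=\deg R\cdot\Ht\varphi$ for $R\in k(w)$. The heights of the roots of a polynomial add up to the height of its coefficient vector.
\item[(H2)] $\gamma(K(\varphi))\le2[K(\varphi):K]\Ht\varphi$ and $\gamma(L_1L_2)\le\gamma(L_1)+\gamma(L_2)$.
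\item[(H3)] $\Ht\varphi'\le2\Ht\varphi+\gamma(L)$ for $\varphi\in L$.
\end{itemize}

\section{Finding the Galois cover}\label{sec:cover}

The theory of minimal value set polynomials starts from a differential equation of Mills (1964). We replace it by an identity that is invariant under M\"obius transformations. It comes from evaluating an osculating curve at the Frobenius image, an idea due to St\"ohr \& Voloch (1986).

\subsection{An identity}

For $\varphi\in K^s$ with $\varphi'\ne0$, let $T_\varphi\in\PGL(K^s)$ be the unique transformation for which $T_\varphi(x+t)$ agrees with the Taylor expansion of $\varphi$ modulo $t^3$. These transformations obey the chain rule. For $h\in K$ with $h'\ne0$ we consider the condition
\begin{equation}\label{eq:F}
T_h(x^q)\in k(h).
\end{equation}

\begin{proposition}\label{prop:identity}
Statement (i) of Theorem~\ref{thm:main} implies $h'\ne0$ and \eqref{eq:F}.
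\end{proposition}
\begin{proof}
Let $s=\#S$ and let $n$ be the number of points mapped into $S$. If $h'=0$, then $n\le sd/3$, contrary to (i). Composing $h$ with an element of $\PGL(k)$, we may assume $\infty\notin S$. Write $h=f/g$ in lowest terms and $W=f'g-fg'$. Then
$$u=T_h(x^q)=\frac{2Wf+(x^q-x)(2Wf'-W'f)}{2Wg+(x^q-x)(2Wg'-W'g)}$$
has degree at most $q+3d$. More than $n-2d$ points $a\in\F_q$ satisfy $h(a)\in S$ and $W(a)\ne0$. At each of them $u-h(a)$ vanishes to order at least $3$, because $x^q-a=(x-a)^q$.

By linear algebra there are polynomials $R_1$, $R_2$ of degree at most $3s/2$, not both zero, such that $(w-c)^3$ divides $R_1-cR_2$ for all $c\in S$. Then $R_2\ne0$. The function $R_1(h)-uR_2(h)$ has degree at most $3sd/2+q+3d$ and has more than $3(n-2d)$ zeros, counted with multiplicity. By (i) it is zero.
\end{proof}

\begin{definition}
Let $r\le q$ be a power of $p$. A nonconstant $P\in K^s$ \emph{has level $r$} if $M(x)=P$ and $M(x^q)=P^r$ for some $M\in\PGL((K^s)^r)$.
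\end{definition}

In this case $M=T_P$. By Lemma~\ref{lem:pencil}(i), a subfield pencil over $\F_r$ has level $r$.

\begin{proposition}\label{prop:cover}
Let $h\in K$ be separable of degree $d$, satisfy \eqref{eq:F}, and let $q/d$ be larger than a suitable absolute constant. Then one of the following holds.
\begin{enumerate}
\item $h$ is Galois with group contained in $\PGL(\F_q)$.
\item $h=A(P)$, where $P$ has some level $r\le2d$, and $A\in k(w)$ is Galois with group $G\subseteq\PGL(\F_r)$ of order $\ll dr/q$.
\end{enumerate}
\end{proposition}

We prove this in the next two subsections.

\subsection{The other roots}

Let $\sigma$ run through $\operatorname{Gal}(K^s\mid k(h))$ and write $y=\sigma x$. Heights are invariant under $\sigma$. The chain rule gives $T_h=\sigma(T_h)\circ T_y$, so \eqref{eq:F} yields
\begin{equation}\label{eq:corr}
T_y(x)=y,\qquad T_y(x^q)=y^q.
\end{equation}
If all $T_y$ are constant, they lie in $\PGL(\F_q)$ by \eqref{eq:corr}, and we are in case (i). Assume that this is not so. Let $r$ be the largest power of $p$ such that all $T_y$ lie in $\PGL((K^s)^r)$.

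The derivative of $T_y$ with respect to $x$ is a vector field on the line, given by a polynomial of degree at most $2$. It has a double zero at $x$ by osculation and a zero at $x^q$ by \eqref{eq:corr}. Hence it vanishes, and $r\ge p$.

The element $x$ has degree $r$ over $(K^s)^r$. So two rational functions over $(K^s)^r$ that agree at $x$ are equal if their degrees add up to less than $r$. If $r>2d$, this gives $h\circ T_y=h$, which makes every $T_y$ constant. Therefore $r\le2d<q$.

\begin{lemma}\label{lem:slope}
There is a root $y$ with $\Ht y'\gg q/r$.
\end{lemma}
\begin{proof}
Choose $y$ such that $M=T_y\notin\PGL((K^s)^{pr})$, and write
$$M(x+t)=y+\frac{\mu t}{1+\nu t},\qquad\mu=y'.$$
Modulo $t^{2r}$, the Taylor expansion of $M$ is the map $\zeta\mapsto M(\zeta+t^r\Xi(\zeta))$, with a polynomial $\Xi\ne0$ of degree at most $2$. Since $q>r$, \eqref{eq:corr} gives $\Xi(x^q)=0$. Put $u=M(x+t)$, and let $f$, $g$, $W$ be as above. Expanding $h(x)=h(y)$ gives
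$$f(x+t)g(u)-g(x+t)f(u)\equiv t^r\,\Xi(x+t)\,W(x+t)\frac{g(u)}{g(x+t)}\pmod{t^{r+3}}.$$
The coefficients on the left have degree at most $d$ in each of $x$, $y$, and degree at most $r+2$ in $\mu$, $\nu$. Solving for $\Xi$ and using (H1), we get
\begin{equation}\label{eq:q}
q\ll d+r(\Ht\mu+\Ht\nu).
\end{equation}
It remains to show $\Ht\nu\ll\Ht\mu+d/r$.

Assume $\nu\ne0$. For the rest of this proof, $\ord$ denotes the integer valuation of a place of $k(x,y)$. Let $e_x$, $e_y$ be its ramification indices over $k(x)$ and $k(y)$. Consider a place with $m=-\ord\nu>3|\ord\mu|$; the other poles contribute at most $6\Ht\mu$ to $\Ht\nu$. The three elements
$$M^{-1}(\infty)=x-1/\nu,\qquad M(\infty)=y+\mu/\nu,\qquad \mu/\nu^2$$
are $r$-th powers. With $m^*=m+\ord\mu$, the third one shows that $r$ divides $m+m^*$. Hence $m,m^*\ge r^*=\max(2,2r/5)$.

Now $x$ differs from an $r$-th power by a function of order $m$. So $e_x\ge m$ or $r\mid e_x$. The same holds for $y$ and $m^*$, and thus $e_x,e_y\ge r^*$. The ramification index of $h$ at the value of $x$ is at least $e_y$, and at the value of $y$ it is at least $e_x$. By the Hurwitz formula both values lie in a fixed set of $O(d/r)$ points.

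Finally \eqref{eq:corr} reads $\nu=\mu/(y^q-y)-1/(x^q-x)$. This gives $m\le\max(e_x,e_y)+m/3$. So these places contribute $O(d/r)$ to $\Ht\nu$.
\end{proof}

Next we use Wronskians. Elements $\varphi_1,\dots,\varphi_n$ of a function field $L$ are linearly independent over $L^r$ if and only if $\det(D^{\varepsilon_a}\varphi_b)\ne0$ for some $\varepsilon_1<\dots<\varepsilon_n<r$ (Garc\'ia \& Voloch 1987). Take the lexicographically first such sequence. Multiplying all $\varphi_b$ by $\lambda$ multiplies the determinant by $\lambda^n$. The determinant with respect to $x$ is $(dy/dx)^{\sum\varepsilon_a}$ times the one with respect to $y$ (St\"ohr \& Voloch 1986, Proposition 1.4). A linear substitution over $L^r$ multiplies it by the determinant of the substitution.

\begin{lemma}\label{lem:pade}
There is $\Psi\in K(\zeta)$ of degree $j\ll dr/q$, whose coefficient vector has height $\ll d/r$, such that $\Psi^{(r)}(x)=h$. Moreover $\Psi^{(r)}=\sigma(\Psi^{(r)})\circ T_y$ for all $\sigma$.
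\end{lemma}
\begin{proof}
Let $j\ge1$ be maximal such that the $2j$ functions $x^a$, $hx^a$ with $0\le a<j$ are independent over $K^r$. Let $\omega\in K$ be their Wronskian. Clearing denominators shows $\Ht\omega\le2jd$. Since $y=T_y(x)$, the rules above show that the Wronskian of the functions $y^a$, $hy^a$ with respect to $x$ equals both $(y')^{j(j-1)}\omega$ and $(y')^{\sum\varepsilon_a}\sigma\omega$. As $\sum\varepsilon_a\ge j(2j-1)$, we get $j^2\Ht y'\le4jd$. Lemma~\ref{lem:slope} gives $j\ll dr/q$. In particular $j<r/4$.

By maximality $h=F_1(x)/F_2(x)$ for coprime $F_1,F_2\in k[x^r][\zeta]$ of maximal degree $j$ in $\zeta$. Define $\Psi$ by $\Psi^{(r)}=F_1/F_2$. The last assertion holds because both sides agree at $x$.

Let $B$ be the maximal degree of the coefficients of $F_1$, $F_2$ as polynomials in $x^r$. Let $x_0$ be a common zero of $F_1(x)$ and $F_2(x)$ of multiplicity $m$. Specialize $x^r$ to $x_0^r$ in the coefficients. This changes $F_a(x)$ only modulo $(x-x_0)^r$, and the two polynomials in $\zeta$ do not both become zero. So $m\le j$, and they have a common root of multiplicity $m$. Hence the resultant, a polynomial in $x^r$ of degree at most $2jB$, vanishes at $x_0^r$ to order at least $m$. It follows that $rB\le d+2jB$, so $B\le 2d/r$.
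\end{proof}

\subsection{A constant cover}

\begin{lemma}\label{lem:const}
We have $\Psi^{(r)}=A\circ M$, where $A\in k(w)$ is separable of degree $j$ and $M=N^{(r)}$ with $N\in\PGL(K^s)$ and $\Ht N\ll d/(jr)$.
\end{lemma}
\begin{proof}
Extend the constants to an algebraically closed field that contains algebraically independent elements $c_1,\dots,c_4$. The equation $\Psi(\zeta)=c_a$ is irreducible and separable over $K(c_a)$. So its roots have equal heights, which are $\ll d/(jr)$ by (H1). By (H2) each root generates a field with $\gamma\ll d/r$.

Choose a root $\zeta_a$ for each $a$, and let $\lambda$ be the cross ratio of the four roots. Suppose that $\lambda$ is not constant. Let $\lambda_0$ be the $p$-power root of $\lambda$ that has a nonzero derivative. By (H2) and (H3), $\Ht(d\lambda_0/dx)\ll d/r$. By Lemma~\ref{lem:pade}, $\lambda$ is also a cross ratio of roots of the equations $(\sigma\Psi)(\zeta)=c_a$. Hence $\Ht(d\lambda_0/dy)\ll d/r$ as well. Then $\Ht y'\ll d/r$ for all $y$, which contradicts Lemma~\ref{lem:slope}.

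So $\lambda$ is constant. Move $\zeta_1,\zeta_2,\zeta_3$ to $0,1,\infty$ and vary $c_4$. The transformed function takes constant values at infinitely many constant points, so it has constant coefficients. Thus $\Psi$ differs by a M\"obius transformation $N$ from almost all of its specializations at points of $k$. Let $A_0$ be one of them, so that $\Psi=A_0\circ N$, and put $A=A_0^{(r)}$. The map $N$ sends three simple roots of equations $\Psi(\zeta)=c$ with $c\in k$ to constants. Hence it is defined over $K^s$. Since $A_0$ has good reduction everywhere, the coefficient vector of $\Psi$ has height $j\Ht N$.
\end{proof}

Put $P=M(x)$, so that $h=A(P)$, and let $G$ be the group of M\"obius transformations that fix $A$. By Lemma~\ref{lem:pade}, for each $\sigma$ there is $\tau_\sigma\in G$ with
\begin{equation}\label{eq:cocycle}
\sigma(M)\circ T_y=\tau_\sigma\circ M.
\end{equation}
By \eqref{eq:corr}, $\sigma$ acts through $\tau_\sigma$ on both $P$ and $M(x^q)$. Hence $A$ is Galois with group $G$, and $M(x^q)\in k(P)$. With $X=x^{q/r}$ we have $M(x^q)=N(X)^r$. So
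$$N(X)=v(P)$$
for some $v\in k(w)$, and $v\circ\tau=\tau^{(1/r)}\circ v$ for $\tau\in G$.

The following argument is modelled on the theorem of Malmquist (1913), which singles out the Riccati equation among first order differential equations.

\begin{lemma}
The function $v$ has degree $1$.
\end{lemma}
\begin{proof}
The field $L=K(P)$ has degree at most $j$ and is generated by the ratios of the entries of $N$. So $\gamma(L)\ll d/r$ by (H2). Let $\xi$ be the vector field $N'N^{-1}$. Its coefficients have height $\ll d/r$, and $v(P)'=\xi(v(P))$. If $\xi=0$, then \eqref{eq:cocycle} contradicts the maximality of $r$. So $\xi\ne0$. The function $v(P)$ has height at least $q/r-\Ht N$, and thus is not a zero of $\xi$. Hence $v'\ne0$.

Write $\xi=\sum_a\xi_aE_a$, where the $E_a$ are linearly independent global vector fields on $\PP_k$ and the $\xi_a\in L$ are linearly independent over $k$. Let $\tilde E_a=E_a(v)/v'$ be the lift of $E_a$. Then $P'=\sum\xi_a\tilde E_a(P)$.

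Suppose that some $\tilde E_a$ has a pole, say at $w=0$, and let $m\geq1$ be the largest pole order there. Then
$$P^mP'=\xi^*+P\sum_a\xi_aR_a(P),$$
where $\xi^*\neq0$ is a $k$-linear combination of the $\xi_a$, and each $R_a\in k(w)$ is regular at $0$. At a zero of $P$, the pole order of $P'$ is at most the local contribution to $\gamma(L)$. Summing over the zeros of $P$ gives
$$\Ht P\le\Ht\xi^*+\gamma(L)+\sum_a\Ht\xi_a\ll d/r.$$
But $\Ht P=d/j\gg q/r$. So all $E_a$ lift to global vector fields. By equivariance, so do their translates under $G^{(1/r)}$.

Suppose that these translates span only a line $kE$. Then $\xi\,dx=E\cdot d(v(P))/E(v(P))$, and therefore $\sigma(\xi\,dx)=(\tau_\sigma^{(1/r)})_*(\xi\,dx)$ for all $\sigma$. By \eqref{eq:cocycle}, every $T_y^{(1/r)}$ then has derivative zero, contrary to the choice of $r$.

So two independent fields $E$, $E^*$ lift, and $(E/E^*)\circ v$ has degree at most $2$. If $\deg v=2$, then $v$ has two branch points, since $p$ is odd. Both $E$ and $E^*$ vanish at these points, so they are dependent. Hence $\deg v=1$.
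\end{proof}

By Lang's theorem we can change the coordinate $w$ so that $M(x^q)=P^r$. Since $\tau_\sigma$ describes the action of $\sigma$ on both $P$ and $P^r$, it lies in $\PGL(\F_r)$. This proves Proposition~\ref{prop:cover}.

\section{Removing the monodromy}\label{sec:mono}

The function $P$ need not be rational. We show that it can be made rational by passing to a norm or a trace. For polynomials, Borges \& Reis (2026) use Hasse derivatives to restrict the multiplicities of roots. We use them in a similar way on a cover of the line. Here the cover can be wildly ramified, and the inertia groups at different places need not share a fixed point.

\begin{definition}
Let $C_2$ be a large absolute constant. A function $P$ of level $r$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item The conjugates of $P$ over $K$ form the orbit of $P$ under a group $H\subseteq\PGL(\F_r)$ with $|H|\le(r+4)/C_2$.
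\item A generator of $k(P)^H\subseteq K$ is unramified at $x=\infty$, and its value there is not a branch point of $k(P)\mid k(P)^H$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:lift}
If $P$ is admissible of level $r$, then $k(P)^H$ is generated by a subfield pencil over some $\F_{r_0}$ with $C_2-4\le r_0\le r$.
\end{proposition}

The proof occupies this section. Among the admissible functions with the given field $k(P)^H$, choose one of minimal level $r$. We show that it is a subfield pencil. Put $\theta=|H|/r$ and $Q=(q-1)/(r-1)$. The symbol $o(1)$ denotes quantities that tend to $0$ with $\theta$, uniformly in all other data. Note that $1/r\le\theta\le2/C_2$.

\subsection{Preliminaries}

Write $T_P=N^{(r)}$ and $X=x^{q/r}$. Then $P=N^{(r)}(x)=N(X)$. So we can scale the matrix $N$, uniquely up to $\F_r^\times$, such that its rows $(a_m,b_m)$ satisfy
$$n_m=a_m^rx+b_m^r=a_mX+b_m\qquad(m=1,2).$$
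Then $P=n_1/n_2$. The Galois group of $K$ acts linearly on $\U=\F_rn_1+\F_rn_2$. The field $L=K(\U)$ is cyclic over $K(P)$, with a group that acts by scalars from $\F_r^\times$. Every $n\in\U$ satisfies
\begin{equation}\label{eq:ode}
n^r=n+(x^q-x)n',
\end{equation}
and \eqref{eq:delta} holds with $\Delta=(\det N)^r$.

Over $\infty$, both $K(P)\mid K$ and $P$ are unramified. So $L$ is tame there, and $N=\lambda N_0$ with $N_0$ integral and invertible. Comparing the two formulas for $n_m$ gives $(r-1)\ord\lambda=1-q/r$. Thus over $\infty$
\begin{equation}\label{eq:inf}
\min_m\ord n_m=-Q,\qquad\ord\Delta=2-2Q.
\end{equation}
From now on $\ws$ runs over finite places only.

Write $r=p^s$. Call the numbers $2r^J$ and $p^\ell r^J$ with $0<\ell<s$ \emph{basic}. By Lucas's theorem, $D^g$ for bad $g$ factors through $D^b$ for some basic $b\le g$. Let $i$ be the least basic number such that $D^i\U\ne0$ or $i\ge q$. Then
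\begin{equation}\label{eq:vanish}
D^g\U=0\quad\text{for all bad }g<i.
\end{equation}
Put $\pi=p^\ell$ if $i=p^\ell r^J$, and $\pi=1$ if $i=2r^J$. We have $J\ge1$ and $i\le2\pi r^J$. Either $i\le q$, or $q=r^J$ and $i=2q$. The goal is to exclude the first case.

Fix a finite place of $L$ over $x=x_0$, and put $t=x-x_0$. Let $I\subseteq H$ be its inertia group, $e=|I|$, and let $e_0$ be the part of $e$ prime to $p$. Choose a basis $m_1,m_2$ of $k\U$ with orders $\alpha_1<\alpha_2$. Then $P$ takes its value with order $\rho=\alpha_2-\alpha_1$. Put $\Gamma=\ord\Delta$. By \eqref{eq:inf},
\begin{equation}\label{eq:budget}
\ws\Gamma=2Q-2.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item We have $\alpha_a=g_a+r^J\nu_a$ with $g_a<r^J$ good and $\nu_2-\nu_1=\kappa/e$ for an integer $\kappa\ge0$. Moreover $\alpha_1,\nu_1\ge-1/(r-1)$.
\item If $e>1$, then $\kappa\ge1$ is prime to $e_0$, and $\rho=(1+o(1))r^J\kappa/e$.
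\item If the wild inertia group fixes $m_a$, then $\nu_a\equiv0$ or $1\bmod\pi$ as a $p$-adic integer.
\item $\Gamma\ge\alpha_1+\alpha_2-1$ and $\Gamma\ge(r+1)\alpha_1-1$. If $m_1,m_2\in\U$, then $\Gamma\ge r\alpha_1+\alpha_2-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:vanish}, each $m\in k\U$ has the form $\sum c_g^{r^J}t^g$ with $c_g\in L$, where $g<r^J$ is good. All ratios of these coefficients, also for different $m$, lie in $K(P)$. So their orders differ by multiples of $1/e$. Since $g<r^J/(r-1)<r^J/e$, no two terms have the same order. Hence $\ord m=g+r^J\nu$, where $\nu=\min\ord c_g$.

The same argument with $1$ in place of $J$ gives $\ord m=\min(1+r\ord a,r\ord b)$ for $m=a^rt+b^r$. If $m\in\U$, then also $m=a(X-x_0^{1/r})+b$. Thus
\begin{equation}\label{eq:entries}
\ord m\ge\min(\ord a,\ord b)\ge(\ord m-1)/r.
\end{equation}
This gives $\alpha_1\ge-1/(r-1)$, and the bound for $\nu_1$ follows.

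(ii) Suppose $\kappa=0$, and fix $c\in L$ of order $\nu_1$. Then $m$ is determined by the residues of the quotients $c_g/c$. An element of the inertia group multiplies all these residues by one constant. So it acts on $k\U$ as a scalar, and $e=1$. Hence $\kappa\ge1$ if $e>1$, and the formula for $\rho$ follows from $e\le\theta r$.

An element of $I$ of order $e_0$ acts by primitive $e_0$-th roots of unity on the tangent spaces of $K(P)$ and of $k(P)$. So the ramification index $e\rho=r^J\kappa+e(g_2-g_1)$ of $P$ is prime to $e_0$.

(iii) Here $m_a$ is a Puiseux series with denominators prime to $p$. By \eqref{eq:vanish}, $\binom{\alpha_a}{g}\equiv0\bmod p$ for all bad $g<i$. Now apply Lucas's theorem.

(iv) The first bound follows from $\ord m'\ge\ord m-1$, which we saw in (i). The other two follow from \eqref{eq:delta}.
\end{proof}

Call a finite place \emph{special} if it is ramified in $L\mid K$. At all other finite places the elements of $\U$ are power series, and $\Gamma\ge0$.

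\begin{lemma}\label{lem:special}
At a special place, $\Gamma\ge\rho/2\gg1/\theta$ if $e>1$, and $\Gamma\gg i$ if $e=1$. The total weight of the special places is at most $2Q$. Moreover $\Ht P\le(1+o(1))Q$ and $\Ht N\ll Q/r$.
\end{lemma}
\begin{proof}
We always have $\Gamma\ge\rho-2$, which with Lemma~\ref{lem:local}(ii) settles the case $e>1$. Let $e=1$. Then inertia acts by scalars, so $(r-1)\nu_1$ is an integer and $\nu_1$ is not.

If $\nu_1>0$, then $(r-1)\nu_1\ge\max(1,\pi-1)$ by Lemma~\ref{lem:local}(iii). Hence $\Gamma\ge(r+1)\alpha_1-1\gg i$. Otherwise $\nu_1=-1/(r-1)\equiv1\bmod\pi$, and $g_1$ is the largest good number below $r^J$. Then $\nu_2-\nu_1$ is a positive integer congruent to $0$ or $-1$ modulo $\pi$. So $\rho\gg i$.

The bound on the total weight follows from \eqref{eq:budget}. At special places $\alpha_1$ and the orders of the entries of $N$ are at least $-1/(r-1)$, by \eqref{eq:entries}. At the other finite places they are nonnegative. Together with the orders over $\infty$, this gives the two bounds on heights.
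\end{proof}

Now put
$$\Phi=n_2D^in_1-n_1D^in_2,$$
and let $c=\max(0,-\ord\Phi)$ be its pole order at a finite place. It is zero unless the place is special.

\begin{lemma}\label{lem:lower}
If $i\le q$, then $\ws c\ge(1-o(1))q$.
\end{lemma}
\begin{proof}
Let $\Phi_1=n_2D^{i+1}n_1-n_1D^{i+1}n_2$. We apply $D^i$ to \eqref{eq:ode}. The left side gives $(D^{i/r}n)^r=0$. So $D^in+(x^q-x)D^{i+1}n$ equals $0$ if $i<q$, and $-n'$ if $i=q$. Therefore $-(x^q-x)\Phi_1$ equals $\Phi$ or $\Phi+\Delta$, respectively.

We claim $\Phi_1\ne0$. If $i=q$, then over $\infty$ we have $\ord\Phi\ge q-2Q>\ord\Delta$. If $i<q$ and $\Phi=0$, then $D^in=\omega n$ for all $n\in\U$, with $\omega\ne0$. The relation above becomes $\omega n=-(x^q-x)(\omega'n+\omega n')$. Then $n'/n$ does not depend on $n$, so $P'=0$, which is false.

Over $\infty$ we have $\ord\Phi_1\ge q-2Q$. At finite places, $\Phi_1$ has poles only at special ones, of order at most $c+1$. Hence $\ws c\ge q-4Q$.
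\end{proof}

In the next two subsections we assume $i\le q$ and prove
\begin{equation}\label{eq:upper}
\ws c\le(5/6+o(1))q.
\end{equation}
By \eqref{eq:budget}, contributions to $c$ of size $o(r)\Gamma$ add up to $o(q)$. We call them \emph{negligible}.

Call a place with $e>1$ \emph{shallow} if $\Gamma\le\theta^{-1/4}i/r$. At the other places with $e>1$, the number $i$ is negligible. At a shallow place, Lemma~\ref{lem:local}(ii) gives $\pi\gg\theta^{-3/4}$, and in particular $i=\pi r^J$.

\subsection{Tame places}

At a tame place $c\le i$, as one sees by differentiating Puiseux series. This is negligible if $e=1$. If $e>1$, then Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:digit}
\kappa/e\equiv\delta\bmod\pi\quad\text{for some }\delta\in\{0,1,-1\},
\end{equation}
and $\kappa\ne\delta e$. Hence $\pi\le\kappa+e\le2\kappa e$ and $i\ll e^2\rho$. So the place is negligible if $e^2\le2|H|$.

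Assume now that some tame place has $e^2>2|H|$. Any two conjugates of its cyclic inertia group then intersect nontrivially, so $H$ preserves its pair of fixed points. In particular $|H|$ is prime to $p$ and all places are tame. The pair is stable under the $r$-Frobenius. Choose a coordinate $w$ in which the pair is $\{0,\infty\}$ and the Frobenius is $w\mapsto w^{\varepsilon r}$, with $\varepsilon=\pm1$. Then $T_P(x^q)=P^{\varepsilon r}$, and $H$ consists of maps $w\mapsto\omega w^{\pm1}$ with $\omega^{r-\varepsilon}=1$. Places where $P\ne0,\infty$ have $e\le2$. So only the shallow places with $P=0$ or $P=\infty$ remain.

At such a place put $u=(r-\varepsilon)/e$, which is a large integer. By \eqref{eq:digit} we have $\kappa u=z\pi+\delta^*$ with an integer $z\ge1$ and $\delta^*\in\{0,1,-1\}$. Hence
$$\rho=(1+o(1))\,z\,i/r.$$

\begin{lemma}
The value $z=1$ does not occur.
\end{lemma}
\begin{proof}
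If $z=1$, then both $r=p^s$ and $\pi=p^\ell$ are $\pm1$ modulo $u$. So $r_0=p^{\gcd(s,\ell)}<r$ is congruent to some $\varepsilon_0=\pm1$ modulo $u$. With $r=r_0^f$ we get $\varepsilon=\varepsilon_0^f$. Thus $\tau=(r-\varepsilon)/(r_0-\varepsilon_0)$ is an integer dividing $e$, and $\tau\equiv\eta\bmod r_0$ for $\eta=\varepsilon\varepsilon_0$.

Put $P_0=P^\tau$ and $M_0(\zeta)=P^{\tau-\eta}T_P(\zeta)^\eta$. The coefficients of $M_0$ are $r_0$-th powers, $M_0(x)=P_0$, and
$$M_0(x^q)=P^{\tau+\varepsilon_0(r-\varepsilon)}=P_0^{\varepsilon_0r_0}.$$
The group $H$ acts on $P_0$ through a quotient $H_0$ of order $|H|/\tau$, which commutes with $w\mapsto w^{\varepsilon_0r_0}$. We have $k(P_0)^{H_0}=k(P)^H$, and $(r+4)/\tau\le r_0+4$ since $r\ge r_0^2$. After a change of coordinate by Lang's theorem, $P_0$ is admissible of level $r_0$. This contradicts the minimality of $r$.
\end{proof}

The next proof counts multiple roots of a lacunary expression, in the manner of R\'edei (1973).

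\begin{lemma}
The shallow places with $z=2$ satisfy $\ws\rho\ll Q/r$.
\end{lemma}
\begin{proof}
Consider those with $P=w_0$, where $w_0\in\{0,\infty\}$. The element $\beta=N^{-1}(w_0)$ has degree at most $2$ over $K$, and $K(\beta)$ is unramified at these places. Let $\chi$ be the order of $\det N$ after scaling $N$ to be primitive at the place. Then $\ws\chi\le2\Ht N\ll Q/r$. The order of contact of $X$ and $\beta$ on the projective line differs from $\rho$ by at most $\chi$.

Write $\beta=\beta_0^B$, where $\beta_0\in K(\beta)$ and $B\le q/r$ is the largest possible power of $p$. The order of contact is $B\lambda$, where the integer $\lambda$ is the order of contact of $x^{q/(rB)}$ and $\beta_0$. We have $\rho=(2+o(1))i/r$, and $i/r$ and $B$ are powers of the odd prime $p$. So $\lambda\le1$ implies $\chi\ge\rho/4$. These places are accounted for.

If $B=q/r$, then $\Ht\beta_0\le\Ht N/B<1/2$. Hence $\beta_0$ is constant, and $\lambda\le1$. Otherwise $\beta_0'\ne0$, and $\beta_0'$ vanishes to order at least $\lambda/2$ where $\lambda\ge2$. By (H2) and (H3), $\Ht\beta_0'\ll\Ht N/B$. So these places have $\ws B\lambda\ll Q/r$, and $\rho\le B\lambda+\chi$ finishes the proof.
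\end{proof}

Since $c\le i\ll r\rho$, the places with $z=2$ contribute $O(Q)$. Those with $z\ge3$ have $c\le(1/3+o(1))r\rho$. They lie in two fibres of $P$, so they contribute at most $(2/3+o(1))r\Ht P$. This proves \eqref{eq:upper} in the present case.

\subsection{Wild places}

We may now assume that all tame places are negligible. At a wild place, $I$ has a normal Sylow $p$-subgroup $U$ with $e=|U|e_0$ and $e_0<|U|$. Its fixed point is rational over $\F_r$. So we can take $m_1,m_2\in\U$ and use the coordinate $P=m_1/m_2$. Then $P$ has a pole of order $\rho$, and $U\subseteq\F_r$ acts by translations. The inertia group of $L$ acts on $m_2$ through $\F_r^\times$.

\begin{lemma}\label{lem:shallow}
A shallow wild place has $e_0=1$ and $\rho=(1+o(1))\,z\,i/r$ for an integer $z\ge1$.
\end{lemma}
\begin{proof}
Put $E=\theta^{-1/4}$. By Lemma~\ref{lem:local}, $\mu=(r-1)\nu_2$ is a positive integer of the form $z\pi$ or $z\pi-1$. Part (iv) of that lemma gives $\alpha_2\ll Ei/r$ and $|\alpha_1|\ll Ei/r^2$. Let $\epsilon\in\{0,1\}$ be the digit of $g_1$ at $r^{J-1}$. Then $r\nu_2=\mu+O(E\pi/r)$ and $r\nu_1=-\epsilon+O(E\pi/r)$. Hence
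$$\frac r{|U|}\,\kappa=e_0(\mu+\epsilon)+O(e_0E\pi/r).$$
Note that $e_0^2<\theta r$ and $r/|U|\ge e_0/\theta$.

If $\pi\le e_0\theta^{-1/2}$, the error term is less than $1$, so it is zero. Otherwise $r\kappa/|U|-e_0z\pi$ is $O(e_0E)$ and is divisible by $\min(r/|U|,\pi)>e_0\theta^{-1/2}$, so it is zero. In both cases $e_0$ divides $\kappa$, and thus $e_0=1$. Finally $r\kappa/e=z\pi+O(E)=(1+o(1))z\pi$.
\end{proof}

Call an additive polynomial $B=\sum b_aw^{p^a}$ over $k$ \emph{suitable} if it has degree $b<r$, vanishes on $U$, and satisfies $b_0\ne0$ and, in case $\pi=p^\ell>1$, also $b_\ell=0$.

\begin{lemma}\label{lem:elim}
Let $B$ be suitable of degree $b$.
\begin{enumerate}
\item $c\le b\rho+i$.
\item If the place is shallow and $b\rho\le i/2$, then $c\le b\rho+i/2$. If moreover $b<\pi$, then $c\le b\rho+2br^J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\psi=m_2^{1+p+\dots+b}$ and $\varphi=\psi B(P)$. Both are linear combinations of products $\prod_a f_a^{p^a}$ with $f_a\in\U$, in which each $a$ with $p^a\le b$ occurs once. By \eqref{eq:vanish} and the product rule, such a product is killed by $D^g$ for $g<i$ unless $g=\sum p^ag_a$ with all $g_a$ good. For $g=i$, the derivative divided by the product is
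$$\frac{D^if_0}{f_0}+\Bigl(\frac{D^{r^J}f_\ell}{f_\ell}\Bigr)^\pi,$$
where the second term is present only if $1<\pi\le b$. Since $b_\ell=0$, we obtain
\begin{equation}\label{eq:elim}
\psi D^i\varphi-\varphi D^i\psi=b_0\psi^2\Phi/m_2^2,
\end{equation}
with $\Phi$ formed in the basis $m_1,m_2$. The functions $\varphi$ and $\psi$ are fixed by wild inertia, so they are Puiseux series. We have $\ord\varphi=\ord\psi-b\rho$ and $\alpha_2>0$. This gives (i).

In (ii) we have $e_0=1$, so $B(P)\in k((t))$. Let $g$ and $g^*$ be the residues in $[0,i)$ of the $p$-adic integers $\ord\psi$ and $\ord\varphi$ modulo $i$. Then $D^g\psi\ne0$ and $D^{g^*}\varphi\ne0$. So both residues have the form $\sum p^ag_a$ above. In particular they are less than $i/2$, and $g<2br^J$ if $b<\pi$. As $g^*\equiv g-b\rho$ and $b\rho\le i/2$, it follows that $g\ge b\rho$.

Divide $\varphi$ and $\psi$ by $t^{\ord\psi-g}$. This factor is an $i$-th power of a Puiseux series, so it can be taken out of the left side of \eqref{eq:elim}. The quotients are power series of orders $g-b\rho$ and $g$. Hence $\ord\Phi\ge(g-b\rho)-2g$, that is, $c\le b\rho+g$.
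\end{proof}

We distinguish two cases.

\emph{Case 1: $H$ has no fixed point on the line.} The orbit of the fixed point of $U$ then has more than $|U|$ elements, so $|U|e\le|H|$. Let $B_U=\prod_{\lambda\in U}(w-\lambda)$. Recall that $r^J\ll e\rho$.

If $\pi\le|U|$, some combination of $B_U$ and $B_U^\pi$ is suitable, with $b\le|U|^2$. Moreover $i\ll|U|e\rho$. So $c\ll|H|\rho$ by Lemma~\ref{lem:elim}(i).

If $\pi>|U|$, then $B_U$ is suitable. Lemma~\ref{lem:elim}(i) shows that $c$ is negligible if the place is not shallow or if $b\rho>i/2$. Otherwise part (ii) gives $c\ll|H|\rho$. So all wild places are negligible, and \eqref{eq:upper} holds.

\emph{Case 2: $H$ has a fixed point.} We may assume that there is a wild place. Then the fixed point is rational, and we take it to be $\infty$. All wild places are poles of $P$. Let $V\subsetneq\F_r$ be the group of all translations in $H$, and let
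$$\Lambda=\{\lambda\in\F_r:\Tr_{\F_r/\F_p}(\lambda V)=0\}\ne0.$$
For $\lambda\in\Lambda$, the polynomial $B_\lambda=\sum_{a<s}(\lambda w)^{p^a}$ vanishes on $V$. If $\pi=1$, it is suitable for $\lambda\ne0$. If $\lambda^{\pi-1}\ne\mu^{\pi-1}$ for some nonzero $\lambda,\mu\in\Lambda$, then $\mu^\pi B_\lambda-\lambda^\pi B_\mu$ is suitable.

Suppose that neither holds. Then $\Lambda\subseteq\lambda\F_{r_0}$, where $0\ne\lambda\in\Lambda$ and $\F_{r_0}=\F_r\cap\F_\pi\ne\F_r$. The multipliers of the elements of $H$ preserve $\Lambda$, so they lie in $\F_{r_0}$. Put
$$P_0=\lambda P+(\lambda P)^{r_0}+\dots+(\lambda P)^{r/r_0}.$$
The kernel of $\Tr_{\F_r/\F_{r_0}}(\lambda w)$ lies in $V$. So $H$ acts on $P_0$ through an affine group over $\F_{r_0}$ of order $|H|r_0/r$, with the same fixed field. The map $\lambda T_P+(P_0-\lambda P)$ has coefficients in $(K^s)^{r_0}$ and sends $x$ to $P_0$ and $x^q$ to $P_0^{r_0}$. Thus $P_0$ is admissible of level $r_0$, a contradiction.

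Hence there is a suitable $B$ with $b\le r/3$. At a place that is not shallow, $c\le r\rho/3$ up to a negligible term. At a shallow place we use Lemma~\ref{lem:shallow}. If $z=1$, then $b\rho\le i/2$ and Lemma~\ref{lem:elim}(ii) applies. If $z\ge2$, we use Lemma~\ref{lem:elim}(i). Both give $c\le(5/6+o(1))r\rho$. Summing over the poles of $P$ proves \eqref{eq:upper}.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
For large $C_2$, Lemma~\ref{lem:lower} and \eqref{eq:upper} exclude $i\le q$. So $q=r^J$ and $i=2q$. By Lemmas~\ref{lem:local}(ii) and~\ref{lem:special}, a special place would have $\Gamma\gg q/(\theta r)$, and hence $\Gamma>2Q$. The places over one point have total weight $1$, so this contradicts \eqref{eq:budget}.

Thus $L\mid K$ is unramified outside $\infty$ and tame at $\infty$, which gives $L=K$ and $H=1$. The elements of $\U$ have no finite poles, so they are polynomials of degree at most $Q$. Their exponents are good by \eqref{eq:vanish}, and their values on $\F_q$ lie in $\F_r$ by \eqref{eq:ode}. Hence $\U\subseteq W(q,r)$.
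\end{proof}

\section{Proof of the classification}\label{sec:end}

\begin{proposition}\label{prop:ind}
There is an absolute constant $C_1$ such that every separable $h\in k(x)$ that satisfies \eqref{eq:F} and has degree $d\le(q+4)/C_1$ is of the form $A\circ P$. Here $P$ is a subfield pencil over some $\F_r\subseteq\F_q$, and $A\in k(w)$ is Galois with group in $\PGL(\F_r)$.
\end{proposition}
\begin{proof}
We use induction on $q$ and apply Proposition~\ref{prop:cover}. In its first case we take $P=x$. In the second case $h=A(P)$ with $P$ of level $r<q$. For large $C_1$ the group $G$ has order at most $r/C_2$.

At most $5d$ points are ramified for $h$ or lie over a branch point of $A$. After a substitution from $\PGL(\F_q)$, the point $\infty$ is not among them. Then $P$ is admissible. By Proposition~\ref{prop:lift}, $h=h_0\circ P_0$ for a subfield pencil $P_0$ over $\F_{r_0}$ with $5\le r_0<q$.

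Since $T_{P_0}(x^q)=P_0^{r_0}$, the chain rule shows that $h_0$ satisfies \eqref{eq:F} with $r_0$ in place of $q$. By Lemma~\ref{lem:pencil}(iii) and $q\ge r_0^2$,
$$\deg P_0\ge\frac{(q-1)(r_0-2)}{r_0(r_0-1)}\ge\frac{q+4}{r_0+4}.$$
So $\deg h_0\le(r_0+4)/C_1$. The induction hypothesis for $h_0$ and Lemma~\ref{lem:pencil}(ii) give the claim.
\end{proof}

Propositions~\ref{prop:identity} and~\ref{prop:ind} show that (i) implies (ii) in Theorem~\ref{thm:main}. The function $A$ is defined over $\F_q$ because $h$ and $P$ are. This completes the proof.

The factor $4/3$ in Corollary~\ref{cor:values} cannot be replaced by a number larger than $3/2$. Indeed, $x^4+x^2$ is not Galois, has dihedral monodromy group of order $8$, and takes $3p/8+O(\sqrt p)$ values over $\F_p$ by Chebotarev's theorem (Cohen 1970). We do not know the best factor, nor which pencils take no new values at their base points. The proof does not cover even $q$ or degrees above $q/C$. For polynomials with an exactly minimal value set, these cases are contained in Borges \& Reis (2026).

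\end{document}
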